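\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\indep}{indep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Lie}{Lie}

\title{Irreducible Sets and Independent Sets for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group of semisimple rank $r$ over an algebraically
closed field. We prove that a subset of $G$ lying in no proper parabolic subgroup
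contains a subset of at most $3r$ elements with the same property. The bound holds in
every characteristic and is attained in types $B_r$, $C_r$, $D_{2k}$, $E_7$, $E_8$,
$F_4$ and $G_2$. We also find the size of the largest irredundant generating sets of
every finite-dimensional algebra over an algebraically closed field. From this we
deduce that the independence number of $\GL_n$ acting on subspaces is
$\floor{n^2/4}+n-1$ for $n\geq 4$, which answers a question of Blumenthal and First.
For the other classical groups in characteristic $0$, we determine the independence
number of the spherical building asymptotically.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field. By Burnside's theorem, a set of $n\times n$
matrices generates $\M_n(F)$ exactly when its members have no common invariant subspace
other than $0$ and $F^n$. Blumenthal and First \cite{BF}, correcting and building on
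work of Laffey \cite{Laffey}, proved that such a set always has a subset of at most
$2n-1$ elements with no common invariant subspace, and that $2n-1$ is optimal for $n>1$.
Our first goal is to prove a theorem of this kind for all reductive groups.

Let $G$ be a connected reductive group over $F$. Following Serre \cite{Serre}, call a
subset $S\subseteq G$ \emph{$G$-irreducible} if no proper parabolic subgroup contains
it. Equivalently, $S$ has no fixed point in the spherical building of $G$. Let $h(G)$ be
the least integer $h$ such that every $G$-irreducible set has a $G$-irreducible subset
with at most $h$ elements. For instance, \cite{BF} gives $h(\GL_n)\leq 2n-1$.

\begin{thm}\label{TH:main}
Let $G$ be a connected reductive group over $F$ of semisimple rank $r$. Then
\[
h(G)\leq 3r .
\]
Equality holds if every simple factor of $G$ has type $A_1$, $B_l$, $C_l$, $D_{2l}$,
$E_7$, $E_8$, $F_4$ or $G_2$.
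\end{thm}

The characteristic of $F$ is arbitrary, and the group generated by $S$ may be finite,
disconnected or Zariski dense. To see why $3r$ elements can be necessary, choose
$c\in F^\times$ with $c^2\neq 1$ and consider the matrices
\[
\begin{bmatrix} c&0\\ 0&c^{-1}\end{bmatrix},\qquad
\begin{bmatrix} c&c-c^{-1}\\ 0&c^{-1}\end{bmatrix},\qquad
\begin{bmatrix} c^{-1}&0\\ c-c^{-1}&c\end{bmatrix}.
\]
Any two of them share an eigenvector, but all three do not. Placing them in each factor
of $\SL_2\times\dots\times\SL_2\subseteq\Sp_{2r}$ gives $3r$ symplectic matrices. These
stabilize no nonzero totally isotropic subspace, whereas any $3r-1$ of them stabilize a
line.

Theorem~\ref{TH:main}, Proposition~\ref{PR:sharp} and \cite{BF} together give the
following values for simple groups.
\[
\begin{array}{c|c|c|c|c}
\text{type} & A_r & B_r,\ C_r,\ D_r\ (r\text{ even}),\ E_7,\ E_8,\ F_4,\ G_2
& D_r\ (r\text{ odd}) & E_6\\ \hline
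h(G) & 2r+1 & 3r & 3r-2\text{ to }3r & 15\text{ to }18
\end{array}
\]
We have not determined the exact value in the last two columns.

The theorem extends to $G$-completely reducible sets (see Section~\ref{sec:prelim}),
and therefore to other ground fields.

\begin{cor}\label{CR:cr}
\begin{enumerate}[label=(\roman*)]
\item Every $G$-completely reducible set $S\subseteq G$ has a subset of at most $3r$
elements which lies in exactly the same parabolic subgroups as $S$.
\item Suppose that $G$ is defined over a perfect field $K$ with algebraic closure $F$.
If $S\subseteq G(K)$ lies in no proper parabolic $K$-subgroup, then the same is true of
some subset of $S$ with at most $3r$ elements.
\end{enumerate}
\end{cor}

In part (ii), $r$ is the absolute semisimple rank. This part applies to finite groups of
Lie type over $K=\mathbb F_q$, and to $p$-adic and real groups. For $K=\mathbb R$ and
$G$ semisimple, it says that if every $3r$ elements of $S$ have a common fixed point on
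the boundary of the symmetric space, then all of $S$ has one.

Theorem~\ref{TH:main} is an analogue for buildings of Steinitz's theorem that a set
positively spanning $\mathbb R^r$ has a positively spanning subset of at most $2r$
vectors. Its proof plays off two mechanisms. Fixed point sets which are contractible are
handled by the nerve theorem, as in Helly-type arguments for groups acting on CAT(0)
spaces \cite{Farb}. By a criterion of Serre, the remaining ones come from completely
reducible subgroups, and we control these through the root systems of their
centralizers. The related problem of bounding irredundant sets which generate $G$
itself is studied by Harper \cite{Harper} for finite groups of Lie type and by Cohen and
Vigdorovich \cite{CV} for Lie and algebraic groups. Their bounds are polynomial in the
rank, and we do not use them.

\medskip

Our second goal is to answer the questions on \emph{independence numbers} raised in
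\cite{BF}. Let a group $G$ act on a set $X$. A subset $Y\subseteq X$ is
\emph{$G$-independent} if each $y\in Y$ is moved by an element of $G$ that fixes all
other members of $Y$. The largest size of such a subset is denoted $\indep_G X$; in
permutation group theory it is called the height \cite{GLS}. Write $\Sub(K^n)$ for the
set of subspaces of $K^n$. Blumenthal and First proved that
$\indep_{\GL_n(K)}\Sub(K^n)=2n-1$ when $n\in\{2,3\}$ and $|K|>2$. They left open the
case $n>3$, and asked what happens for other reductive groups acting on their buildings.

Elements witnessing the independence of a set of subspaces generate an algebra
irredundantly, but this algebra can be a proper subalgebra of $\M_n$. We are thus led to
the invariant $m(A)$, the largest size of an irredundant generating set of an arbitrary
finite-dimensional algebra $A$.

\begin{thm}\label{TH:algebras}
Let $A\neq 0$ be a finite-dimensional $F$-algebra with Jacobson radical $J$, and write
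$A/J\cong\prod_{i=1}^u\M_{n_i}(F)$. Let $\lambda$ be the length of the $A$-bimodule
$J/J^2$. Put $\varepsilon=1$ if some $n_i$ equals $1$, and $\varepsilon=0$ otherwise.
Then
\[
m(A)=\sum_{i=1}^u(2n_i-1)-\varepsilon+\lambda .
\]
\end{thm}

The proof takes the case $A=\M_n(F)$ from \cite{BF}. The formula is in the spirit of
Lucchini's formula for finite soluble groups \cite{Lucchini}. Maximizing it over the
subalgebras of $\M_n(F)$ leads to the missing independence numbers.

\begin{thm}\label{TH:indep}
Let $K$ be a field with more than $2$ elements and let $n\geq 4$. Then
\[
\indep_{\GL_n(K)}\Sub(K^n)=\floor{n^2/4}+n-1 .
\]
The maximum is attained by a set of subspaces of dimension $\floor{n/2}$.
\end{thm}

So the value $2n-1$ persists for $n=4$ and fails for all $n\geq 5$. In particular, the
bound $2n-1$ for generating sets of $\M_n$ cannot be deduced from the independence
number when $n\geq5$, although this works for $n\leq 3$ in \cite{BF}. That the growth is
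quadratic is already implicit in the literature on $k$-dimensional subspaces: the height
of that action is at least $k(n-k)$ by Freedman, Kelsey and Roney-Dougal \cite{FKR}, and
at most $(k+1)n-2k+1$ by Kelsey and Roney-Dougal \cite{KR}. Theorem~\ref{TH:indep} gives
its exact value for $k=\floor{n/2}$. Equivalently, it says that $\floor{n^2/4}+n-1$ is
the largest number of maximal parabolic subgroups of $\GL_n(K)$, none of which contains
the intersection of the others.

For a general $G$, let $\indep(G)$ be the independence number of $G$ acting on the
vertices of its building. Corollary~\ref{CR:cr} shows that all but linearly many members
of an independent set must be accounted for by unipotent elements. This yields the
following.

\begin{thm}\label{TH:classical}
Suppose that $F$ has characteristic $0$ and $G$ is simple of type $B_r$, $C_r$ or
$D_r$. Then
\[
\floor{r^2/2}\leq\indep(G)\leq r^2/2+4r .
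\]
\end{thm}

We do not know the exact value of $\indep(G)$ for these groups.

Section~\ref{sec:prelim} collects notation and known facts about buildings and complete
reducibility. Theorem~\ref{TH:main} and Corollary~\ref{CR:cr} are proved in
Section~\ref{sec:main}. Sections~\ref{sec:algebras} and~\ref{sec:GL}, which do not
depend on Section~\ref{sec:main}, contain the proofs of Theorems~\ref{TH:algebras}
and~\ref{TH:indep}. Theorem~\ref{TH:classical} is proved in
Section~\ref{sec:classical}.

\section{Conventions and Preliminaries}\label{sec:prelim}

Algebras are unital and associative, and generation is meant in the unital sense, unless
we say otherwise. A generating set is irredundant if no proper subset generates. We
write $E_{ij}$ for the matrix units and $e_1,\dots,e_n$ for the standard basis.

Throughout, $F$ is algebraically closed and $G$ is a connected reductive $F$-group of
semisimple rank $r$. We count $G$ among its parabolic subgroups. For a parabolic
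subgroup $P$, we write $R_u(P)$ for its unipotent radical and $\rk P$ for the semisimple
rank of $P/R_u(P)$. Every pair consisting of a parabolic subgroup and one of its Levi
subgroups has the form $(P_\mu,C_G(\mu))$ for a cocharacter $\mu$ of $G$.

The building $\Delta$ of $G$ is the simplicial complex in which each parabolic subgroup
$P$ corresponds to a simplex with $r-\rk P$ vertices. For $S\subseteq G$, the parabolic
subgroups containing $S$ form a subcomplex $\Delta^S$. Put
\[
\rho(S)=\rho_G(S)=1+\dim\Delta^S=\max\{r-\rk P : P\supseteq S\}.
\]
Thus $S$ is $G$-irreducible if and only if $\rho(S)=0$. The parabolic subgroups of a
given type form a projective variety, in which those containing a given element form a
closed subset. By noetherianity, $\Delta^S=\Delta^{S_0}$ for some finite
$S_0\subseteq S$.

The next lemma is well known.

\begin{lem}\label{LM:pure}
Let $P$ be a parabolic subgroup containing $S$, and let $\pi:P\to L=P/R_u(P)$ be the
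quotient map. Then $\rho_G(S)=\rho_L(\pi S)+r-\rk P$. In particular, the following are
equivalent: $P$ is minimal among the parabolic subgroups containing $S$; the set $\pi S$
is $L$-irreducible; $\rho_G(S)=r-\rk P$.
\end{lem}

\begin{proof}
Let $Q$ and $Q'$ be minimal among the parabolic subgroups containing $S$. The group
$(Q\cap Q')R_u(Q)$ is parabolic \cite[\S4]{BT} and contains $S$, so it equals $Q$. Hence
$Q\cap Q'$ maps onto $Q/R_u(Q)$ with unipotent kernel. The same holds for $Q'$, so
$\rk Q=\rk Q'$. Therefore $\rho_G(S)$ can be computed using only the parabolic subgroups
contained in $P$. These are the preimages of the parabolic subgroups of $L$.
\end{proof}

A set $S$ is \emph{$G$-completely reducible}, or \emph{$G$-cr}, if every parabolic
subgroup containing $S$ has a Levi subgroup containing $S$. This depends only on the
closed subgroup generated by $S$. We use the following results of Serre and of Bate,
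Martin and R\"ohrle.

\begin{thm}[{\cite[\S\S2--4]{Serre}, \cite[\S\S3, 5]{BMR}}]\label{TH:cr-facts}
Let $S\subseteq G$.
\begin{enumerate}[label=(\roman*)]
\item $S$ is not $G$-cr if and only if $\Delta^S$ is nonempty and contractible.
\item If $S$ is an $L$-irreducible subset of a Levi subgroup $L$ of a parabolic
subgroup, then $S$ is $G$-cr.
\item If $S$ is $G$-cr, then $C_G(S)^\circ$ is reductive.
\item In characteristic $0$, a closed subgroup is $G$-cr if and only if its identity
component is reductive.
\item Let $G$ be defined over a perfect field $K$ with algebraic closure $F$, and let
$S\subseteq G(K)$. If every parabolic $K$-subgroup containing $S$ has a Levi
$K$-subgroup containing $S$, then $S$ is $G$-cr.
\end{enumerate}
\end{thm}

Finally, we need two results from combinatorics. The nerve theorem
\cite[Thm.~10.6]{Bjorner} states that a finite union of subcomplexes, all of whose
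nonempty intersections are contractible, is homotopy equivalent to its nerve. Mantel's
theorem states that a triangle-free graph on $c$ vertices has at most $\floor{c^2/4}$
edges.

\section{Irreducible Subsets of Reductive Groups; Proof of Theorem~\ref{TH:main}}
\label{sec:main}

We prove the upper bound in a relative form, Theorem~\ref{TH:relative}, which is suited
to induction. The examples attaining it are constructed in Proposition~\ref{PR:sharp}.
We begin with a lemma on Weyl groups.

\begin{lem}\label{LM:reflections}
Let $R$ be a set of reflections in a Weyl group of rank at most $\rho$, where
$\rho\geq1$. If no member of $R$ lies in the group generated by the others, then
$|R|\leq 2\rho-1$.
\end{lem}

\begin{proof}
Choose a root for each reflection, and join two roots when they are not orthogonal. The
connected components of this graph span mutually orthogonal subspaces. It is therefore
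enough to show that $|R|\leq 2a-1$ when the graph is connected and the roots span a
space of dimension $a\geq 1$.

Suppose that a nonempty connected set of our roots spans a proper subspace $U$. By
connectedness, some other root is neither in $U$ nor orthogonal to $U$. Starting from a
single root, we can thus find $a$ linearly independent roots forming a connected set.
Their reflections generate an irreducible Weyl group of rank $a$. Adjoining the other
members of $R$ one at a time gives a strictly increasing chain of $|R|-a+1$ irreducible
Weyl groups of rank $a$.

Such a chain has at most $a$ terms. Indeed, up to isomorphism there is one irreducible
Weyl group of rank $1$, there are two of rank $3$, and there are at most four of any
rank $a\geq4$. In rank $2$ the possible orders are $6$, $8$ and $12$, so a chain has at
most two terms. Hence $|R|-a+1\leq a$.
\end{proof}

\begin{lem}\label{LM:centralizer}
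Let $L$ be a Levi subgroup of a parabolic subgroup of $G$ and let $H\subseteq L$ be
$L$-irreducible. Then $C_G(H)^\circ$ is reductive, $Z(L)^\circ$ is a maximal torus of
it, and the parabolic subgroups of $G$ containing $H$ are the groups $P_\mu$ with $\mu$
a cocharacter of $C_G(H)^\circ$.
\end{lem}

\begin{proof}
By Theorem~\ref{TH:cr-facts}, $H$ is $G$-cr and $C_G(H)^\circ$ is reductive. Let $Z'$ be
a torus of $C_G(H)$ containing $Z(L)^\circ$. Then $Z'\subseteq C_G(Z(L)^\circ)=L$, and
$C_L(Z')$ is a Levi subgroup of a parabolic subgroup of $L$ that contains $H$. It must
be $L$, so $Z'=Z(L)^\circ$.

If a parabolic subgroup $P$ contains $H$, then so does one of its Levi subgroups. Thus
$P=P_\mu$ for some $\mu$ centralizing $H$. Conversely, $H\subseteq P_\mu$ whenever $\mu$
centralizes $H$.
\end{proof}

The next lemma bounds the number of elements that can matter inside a fixed Levi
subgroup.

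\begin{lem}\label{LM:levi}
With $L$ and $H$ as in Lemma~\ref{LM:centralizer}, put $\rho=\rho_G(H)$. Let
$T\subseteq L$ be a nonempty finite set. Suppose that for every $s\in T$ there is a
parabolic subgroup of $G$ containing $H\cup(T-\{s\})$ but not $s$. Then
$|T|\leq 2\rho-1$.
\end{lem}

\begin{proof}
Put $Z=Z(L)^\circ$ and $C=C_G(H)^\circ$. By Lemma~\ref{LM:pure} we have
$\rho=\dim Z-\dim Z(G)$, so the semisimple rank of $C$ is at most $\rho$. For
$T'\subseteq T$, put $C(T')=C_G(H\cup T')^\circ$. The set $H\cup T'$ is
$L$-irreducible, so $C(T')$ is a connected reductive subgroup of $C$ with maximal torus
$Z$ by Lemma~\ref{LM:centralizer}. Consequently, $C(T')$ is generated by $Z$ and those
root subgroups $U_\alpha$ of $C$ which centralize $T'$, and the corresponding roots
$\alpha$ form its root system.

Let $s\in T$. If $s$ centralized $C(T-\{s\})$, then Lemma~\ref{LM:centralizer} would
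show that $s$ lies in every parabolic subgroup containing $H\cup(T-\{s\})$, contrary to
assumption. Since $s$ centralizes $Z$, there is a root $\alpha_s$ of $C$ such that
$U_{\alpha_s}$ centralizes $T-\{s\}$ but not $s$. In particular, $\rho\geq1$.

It follows that $\alpha_{s'}$ is a root of $C(\{s\})$ for every $s'\neq s$, while
$\alpha_s$ is not. The reflections in the Weyl group of $C(\{s\})$ are exactly the
reflections in its roots, and the root system of $C$ is reduced. So this Weyl group
contains the reflections in all $\alpha_{s'}$ with $s'\neq s$, but not the reflection in
$\alpha_s$. Now apply Lemma~\ref{LM:reflections}.
\end{proof}

The complementary lemma applies when complete reducibility does not occur.

\begin{lem}\label{LM:nerve}
Let $H,T\subseteq G$ with $T$ finite. Suppose that $H\cup T$ is $G$-irreducible and that
$H\cup T'$ is not $G$-cr whenever $\emptyset\neq T'\subsetneq T$. Then
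$|T|\leq\rho(H)+1$.
\end{lem}

\begin{proof}
We may assume that $t=|T|\geq2$. Consider the subcomplexes $\Delta^{H\cup\{s\}}$,
$s\in T$, of $\Delta^H$. Their total intersection is empty. By
Theorem~\ref{TH:cr-facts}(i), the intersection of any nonempty proper subfamily is
nonempty and contractible. Their nerve is therefore the boundary of a $(t-1)$-simplex,
and their union is homotopy equivalent to the sphere $S^{t-2}$. The union has dimension
at most $\rho(H)-1$, so comparing reduced homology gives $t-2\leq\rho(H)-1$.
\end{proof}

\begin{thm}\label{TH:relative}
Let $H,S\subseteq G$ and suppose that $H\cup S$ is $G$-irreducible. Then there is
$T\subseteq S$ such that $|T|\leq3\rho(H)$ and $H\cup T$ is $G$-irreducible.
\end{thm}

\begin{proof}
We use induction on $\rho=\rho(H)$, for all connected reductive groups at once. If
$\rho=0$, take $T=\emptyset$. Let $\rho\geq1$. After shrinking $S$, we may assume that
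$S$ is finite and that $\rho(H\cup S')>0$ for all $S'\subsetneq S$.

\smallskip
\emph{Case I. There is $S'\subsetneq S$ with $\rho':=\rho(H\cup S')<\rho$.}
Let $P$ be minimal among the parabolic subgroups containing $H\cup S'$, and let
$\pi:P\to L=P/R_u(P)$ be the quotient map. By Lemma~\ref{LM:pure}, the set
$\pi(H\cup S')$ is $L$-irreducible, $r-\rk P=\rho'$, and $\rho_L(\pi H)=\rho-\rho'$.
This last number is smaller than $\rho$ because $\rho'>0$. The induction hypothesis for
$L$ provides $T_1\subseteq S'$ such that $|T_1|\leq3(\rho-\rho')$ and $\pi(H\cup T_1)$
is $L$-irreducible.

Using Lemma~\ref{LM:pure} again, we get $\rho(H\cup T_1)=\rho'<\rho$. The induction
hypothesis for $G$, with $H\cup T_1$ in place of $H$, provides $T_2\subseteq S$ such
that $|T_2|\leq3\rho'$ and $H\cup T_1\cup T_2$ is $G$-irreducible. Take $T=T_1\cup T_2$.

\smallskip
\emph{Case II. We have $\rho(H\cup S')=\rho$ for all $S'\subsetneq S$.}
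We show that $|S|\leq3\rho$. If $H\cup S'$ is not $G$-cr for any $S'\subsetneq S$, then
$|S|\leq\rho+1$ by Lemma~\ref{LM:nerve}. Otherwise, let $S_0$ be maximal among the
proper subsets of $S$ for which $H\cup S_0$ is $G$-cr. Lemma~\ref{LM:nerve}, applied to
$H\cup S_0$ and $S-S_0$, gives
\[
|S-S_0|\leq\rho+1 .
\]

Let $P$ be minimal among the parabolic subgroups containing $H\cup S_0$. By complete
reducibility, $H\cup S_0$ lies in a Levi subgroup $L$ of $P$. Since
$\rho(H)=\rho(H\cup S_0)=r-\rk P$, Lemma~\ref{LM:pure} shows that $H$ is already
$L$-irreducible. For each $s\in S_0$, some proper parabolic subgroup contains
$H\cup(S-\{s\})$. It does not contain $s$, because $H\cup S$ is $G$-irreducible. Hence
either $S_0$ is empty or Lemma~\ref{LM:levi} applies to it, and in both cases
\[
|S_0|\leq2\rho-1 .
\]
Adding the two inequalities gives $|S|\leq3\rho$.
\end{proof}

We turn to the lower bound. A subsystem of a root system is called \emph{closed} if it
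contains every root that is the sum of two of its members.

\begin{prp}\label{PR:sharp}
Suppose that the root system of $G$ has a closed subsystem of type
$A_{l_1}+\dots+A_{l_f}$ with $l_1+\dots+l_f=r$. Then $h(G)\geq 2r+f$.
\end{prp}

\begin{proof}
We first work in $\GL_n$, where $n\geq2$. Consider the $2n-1$ idempotents of rank one
\[
E_{11},\qquad E_{jj}+E_{j,j+1},\qquad E_{j+1,j}+E_{j+1,j+1}\qquad(1\leq j<n).
\]
By \cite[Prop.~3.1]{BF} and Burnside's theorem, any $2n-2$ of them have a common
invariant subspace other than $0$ and $F^n$. For an idempotent $e$, let
$D(e)=\{1+(c-1)e: c\in F^\times\}$.

We claim that the $2n-1$ tori $D(e)$ generate $\GL_n$. Suppose that the group they
generate contains $D(E_{jj})$ for some $j<n$, as it does for $j=1$. The commutators of
$D(E_{jj})$ with $D(E_{jj}+E_{j,j+1})$ fill the root subgroup $1+FE_{j,j+1}$. Its
commutators with $D(E_{j+1,j}+E_{j+1,j+1})$ fill $1+FE_{j+1,j}$. Multiplying the latter
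torus by elements of $1+FE_{j+1,j}$ gives $D(E_{j+1,j+1})$. By induction, the group
contains all diagonal matrices and all of these root subgroups, which proves the claim.
It follows that the $2n-1$ tori $\{c^{n-1}e+c^{-1}(1-e):c\in F^\times\}$ generate
$\SL_n$, while any $2n-2$ of them lie in a proper parabolic subgroup of $\SL_n$.

The given subsystem defines a semisimple subgroup $M$ of $G$ which is a central quotient
of $\prod_i\SL_{l_i+1}$. The construction above, performed in each factor, gives
$\sum_i(2l_i+1)=2r+f$ one-dimensional tori $D_1,\dots,D_{2r+f}$ generating $M$. If one
torus is omitted, then the others lie in $P_\mu$ for a nontrivial cocharacter $\mu$ of
$M$, and $P_\mu\neq G$.

On the other hand, $M$ is $G$-irreducible. Indeed, a parabolic subgroup containing $M$
contains the maximal torus of $G$ used to define $M$, so it is $P_\mu$ for a cocharacter
$\mu$ of that torus. Then $\mu$ pairs nonnegatively with all roots of $M$, hence
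trivially. These roots have rank $r$, so $P_\mu=G$.

It remains to replace each torus by a single element. Since $F$ is infinite, we can
choose $s_j\in D_j$ with $C_G(s_j)^\circ=C_G(D_j)$. Suppose that $s_j$ lies in a
parabolic subgroup $P$. Then $s_j$ lies in a maximal torus of $P$. This is a maximal
torus of $C_G(D_j)$, so it contains $D_j$. Thus $s_j$ and $D_j$ lie in the same
parabolic subgroups. We conclude that $s_1,\dots,s_{2r+f}$ form a $G$-irreducible set,
and that none of them can be omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
The upper bound is Theorem~\ref{TH:relative} with $H=\emptyset$. For equality, it is
enough by Proposition~\ref{PR:sharp} to find a closed subsystem of type $lA_1$ in each
listed root system of rank $l$. In the usual coordinates, take the roots $\pm2e_i$ in
type $C_l$. In types $B_l$ and $D_l$, take the roots $\pm e_{2i-1}\pm e_{2i}$, together
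with $\pm e_l$ when the type is $B_l$ and $l$ is odd. The exceptional cases are the
standard closed subsystems $A_1+\tilde A_1\subseteq G_2$, $4A_1\subseteq D_4\subseteq
F_4$, $7A_1\subseteq A_1+D_6\subseteq E_7$ and $8A_1\subseteq D_8\subseteq E_8$.
\end{proof}

\begin{remark}
The other lower bounds in the table of the introduction follow from
Proposition~\ref{PR:sharp} applied to $A_r$ itself, to $A_3+(r-3)A_1\subseteq D_r$ for
$r$ odd, and to $3A_2\subseteq E_6$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{CR:cr}]
(i) Put $\rho=\rho(S)$. Let $P$ be minimal among the parabolic subgroups containing $S$,
and let $L$ be a Levi subgroup of $P$ containing $S$. Then $S$ is $L$-irreducible, and
$L$ has semisimple rank $r-\rho$. By Theorem~\ref{TH:main}, $S$ has an $L$-irreducible
subset $H$ with $|H|\leq3(r-\rho)$. Note that $\rho_G(H)=\rho$. Choose a finite
$T\subseteq S$ which is minimal subject to $\Delta^{H\cup T}=\Delta^S$. Either $T$ is
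empty or Lemma~\ref{LM:levi} applies to it, so $|T|\leq2\rho$. Hence $|H\cup T|\leq3r$.

(ii) The set $S$ is $G$-cr by Theorem~\ref{TH:cr-facts}(v). The subset given by (i) lies
in the same parabolic subgroups as $S$, and so in no proper parabolic $K$-subgroup.
\end{proof}

\section{Irredundant Generating Sets for Finite-Dimensional Algebras; Proof of
Theorem~\ref{TH:algebras}}\label{sec:algebras}

We use two facts about $\M_n=\M_n(F)$ for $n>1$. First, $m(\M_n)=2n-1$
\cite[Thm.~1.1]{BF}. Second, a subset generating $\M_n$ also generates it as a
non-unital algebra \cite[Prop.~2.1]{BF}.

\begin{lem}\label{LM:semisimple}
Theorem~\ref{TH:algebras} holds when $J=0$.
\end{lem}

\begin{proof}
Write $A=\prod_{i=1}^u\M_{n_i}$, with $n_1=1$ if $\varepsilon=1$.

For the lower bound, take an irredundant generating set of size $2n_i-1$ in each factor
with $n_i>1$, and the identity element of each one-dimensional factor other than the
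first factor of $A$. These $\sum_i(2n_i-1)-\varepsilon$ elements generate $A$. None can
be omitted, as one sees by projecting to a matrix factor or to the product of the
one-dimensional factors.

For the upper bound, let $S$ generate $A$. At most $2n_1-1-\varepsilon$ elements of $S$
are needed to generate the first factor. Suppose that $S'\subseteq S$ generates
$A'=\prod_{i<j}\M_{n_i}$. We show that $A'\times\M_{n_j}$ is generated by $S'$ and at
most $2n_j-1$ further elements of $S$; the lemma then follows by induction.

Let $B\subseteq A'\times\M_{n_j}$ be generated by the image of $S'$. A subalgebra of
$A'\times\M_{n_j}$ which maps onto both factors meets $0\times\M_{n_j}$ in an ideal. It
is therefore either the whole product or of dimension $\dim A'$. Since
$\dim B\geq\dim A'$, any subalgebra which strictly contains $B$ and maps onto $\M_{n_j}$
is the whole product. So if $B$ maps onto $\M_{n_j}$, then at most one further element
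is needed. If it does not, then we adjoin at most $2n_j-1$ elements of $S$ whose images
generate $\M_{n_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:algebras}]
By Lemma~\ref{LM:semisimple}, we have to show that $m(A)=m(A/J)+\lambda$. Call a
subalgebra $E$ a \emph{complement} if $A=E\oplus J$. Complements exist by Wedderburn's
principal theorem, and $J/J^2$ is a semisimple $E$-bimodule of length $\lambda$. Since
$J$ is nilpotent, a set $X\subseteq J$ generates $A$ together with $E$ if and only if it
generates the $E$-bimodule $J/J^2$.

Take an irredundant generating set for $E$ with $m(A/J)$ elements. Adjoin $\lambda$
elements of $J$, one for each summand in a decomposition of $J/J^2$ into simple
bimodules. The resulting set generates $A$. Omitting an element of $E$ destroys
generation modulo $J$, and omitting an element of $J$ destroys it by the preceding
paragraph. Thus $m(A)\geq m(A/J)+\lambda$.

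Conversely, let $S$ generate $A$. Choose $S_0\subseteq S$ generating $A/J$ with
$|S_0|\leq m(A/J)$. Wedderburn's theorem, applied to the subalgebra generated by $S_0$,
shows that this subalgebra contains a complement $E$. Write each $s\in S$ as $y_s+x_s$
with $y_s\in E$ and $x_s\in J$. The elements $x_s$ generate the $E$-bimodule $J/J^2$, so
there is $S_1\subseteq S$ with $|S_1|\leq\lambda$ such that the $x_s$ with $s\in S_1$
already generate it. Then $S_0\cup S_1$ generates $A$.
\end{proof}

\section{$\GL_n$-Independence; Proof of Theorem~\ref{TH:indep}}\label{sec:GL}

To apply Theorem~\ref{TH:algebras} to a subalgebra of $\M_n$, we need to bound
$\lambda$. We do this by passing to leading terms, a device familiar from Malcev's work
on commutative subalgebras \cite{Malcev}.

\begin{lem}\label{LM:nilpotent}
If $N$ is a nilpotent non-unital subalgebra of $\M_c$, then
$\dim N/N^2\leq\floor{c^2/4}$.
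\end{lem}

\begin{proof}
We may assume that $N$ consists of strictly upper triangular matrices. Give the position
$(i,j)$, $i<j$, the weight $2^j-2^i$. These weights are distinct. The \emph{leading
position} of a nonzero $x\in N$ is the position of least weight at which $x$ has a
nonzero entry. For a subspace $U\subseteq N$, let $\Lambda(U)$ be the set of leading
positions of its nonzero elements. Then $|\Lambda(U)|=\dim U$.

Weights add under multiplication of matrix units. Hence, if $x$ and $y$ have leading
positions $(i,j)$ and $(j,l)$, then $xy$ has leading position $(i,l)$. It follows that
$\Lambda(N)-\Lambda(N^2)$, viewed as the edge set of a graph on $\{1,\dots,c\}$,
contains no triangle. It has $\dim N/N^2$ elements, so Mantel's theorem completes the
proof.
\end{proof}

\begin{prp}\label{PR:subalgebras}
Let $n\geq4$. Every subalgebra $A$ of $\M_n$ satisfies $m(A)\leq\floor{n^2/4}+n-1$.
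\end{prp}

\begin{proof}
Use the notation of Theorem~\ref{TH:algebras}. Let $k_i$ be the multiplicity of the
$i$-th simple $A$-module as a composition factor of $F^n$. Since $F^n$ is faithful,
$k_i\geq1$. Put $c=\sum_ik_i$. As $n=\sum_ik_in_i$, we have
\[
\sum_i(2n_i-1)\leq\sum_ik_i(2n_i-1)=2n-c .
\]

Let $E$ be a complement to $J$, and let $e\in E$ be a sum of primitive idempotents, one
from each simple factor. Then $eXe$ is one-dimensional for every simple $E$-bimodule
$X$. Moreover, $EeE=E$, so $eJ^2e=(eJe)^2$. Therefore $\lambda=\dim eJe/(eJe)^2$. The
nilpotent algebra $eJe$ acts faithfully on the $c$-dimensional space $eF^n$, so
$\lambda\leq\floor{c^2/4}$ by Lemma~\ref{LM:nilpotent}.

Put $\varphi(c)=\floor{c^2/4}-c$. Theorem~\ref{TH:algebras} now gives
\[
m(A)\leq2n+\varphi(c)-\varepsilon .
\]
We have $\varphi(c)-\varphi(c-1)=\floor{c/2}-1$. So $\varphi$ is nondecreasing on the
positive integers, and $\varphi(n-1)\leq\varphi(n)-1$ because $n\geq4$. If
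$\varepsilon=0$, then $c\leq n/2\leq n-1$. Whichever value $\varepsilon$ takes, we
obtain $m(A)\leq2n+\varphi(n)-1=\floor{n^2/4}+n-1$.
\end{proof}

The matching construction uses pairs of conjugate diagonal matrices, as does the example
in \cite{BF}. We place these pairs along a spanning tree of a complete bipartite graph.

\begin{prp}\label{PR:indep-example}
Let $K$ be a field with $|K|>2$ and let $1\leq k<n$. There is a $\GL_n(K)$-independent
set of $k(n-k)+n-1$ subspaces of $K^n$, each of dimension $k$.
\end{prp}

\begin{proof}
Consider the complete bipartite graph with edges $(i,j)$, where $1\leq i\leq k<j\leq n$,
and fix a spanning tree $\mathcal T$. For each edge, put $u_{ij}=1+E_{ij}$ and
\[
V_{ij}=\Span\bigl(\{e_j\}\cup\{e_l: l\leq k,\ l\neq i\}\bigr),\qquad
V'_{ij}=u_{ij}V_{ij}.
\]
Thus $V'_{ij}$ is obtained from $V_{ij}$ by replacing $e_j$ with $e_j+e_i$. Let $Y$
consist of the $V_{ij}$ for all edges and the $V'_{ij}$ for $(i,j)\in\mathcal T$. Then
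$|Y|=k(n-k)+n-1$.

The matrix $u_{ij}$ moves $V_{ij}$. It fixes $V_{i'j'}$ and $V'_{i'j'}$ whenever
$(i',j')\neq(i,j)$, because $E_{ij}$ kills these subspaces if $j'\neq j$, and they
contain $e_i$ if $i'\neq i$. So for $(i,j)\notin\mathcal T$, the only member of $Y$
moved by $u_{ij}$ is $V_{ij}$.

Now let $(i,j)\in\mathcal T$ and choose $c\in K-\{0,1\}$. Deleting the edge $(i,j)$
splits $\mathcal T$ into two components. Let $d$ be the diagonal matrix with entries $c$
on one component and $1$ on the other. It fixes every $V_{i'j'}$. For
$(i',j')\in\mathcal T$, it fixes $V'_{i'j'}$ exactly when $i'$ and $j'$ are in the same
component. So the only member of $Y$ moved by $d$ is $V'_{ij}$.

Finally, consider $u_{ij}du_{ij}^{-1}$. It fixes the members of $Y-\{V_{ij},V'_{ij}\}$,
since both $u_{ij}$ and $d$ do. It fixes $V'_{ij}$, since $d$ fixes $V_{ij}$. It moves
$V_{ij}$, since $d$ moves $u_{ij}^{-1}V_{ij}$, which is spanned by $e_j-e_i$ and the
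$e_l$ with $l\leq k$, $l\neq i$. Hence $Y$ is independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:indep}]
The lower bound and the last assertion are Proposition~\ref{PR:indep-example} with
$k=\floor{n/2}$. For the upper bound, let $Y$ be an independent set of subspaces. For
each $V\in Y$, choose $a_V\in\GL_n(K)$ which moves $V$ and fixes the other members of
$Y$. Let $F$ be an algebraic closure of $K$, and let $A$ be the $F$-subalgebra of
$\M_n(F)$ generated by all the $a_V$. The subalgebra generated by the $a_W$ with
$W\neq V$ stabilizes $V\otimes_KF$, so it does not contain $a_V$. Thus the $a_V$ are
distinct and generate $A$ irredundantly, and Proposition~\ref{PR:subalgebras} bounds
$|Y|$.
\end{proof}

\section{Orthogonal and Symplectic Groups; Proof of Theorem~\ref{TH:classical}}
\label{sec:classical}

In this section $F$ has characteristic $0$. We first prove a bound valid for every $G$.
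Call a set of roots \emph{sum-free} if it contains no triple $\alpha,\beta,\alpha+\beta$,
and let $\sigma(G)$ be the largest size of a sum-free set of positive roots of $G$.

\begin{prp}\label{PR:general-indep}
We have $\indep(G)\leq\sigma(G)+3r$.
\end{prp}

\begin{proof}
Let $P_1,\dots,P_t$ be maximal parabolic subgroups and let $g_1,\dots,g_t\in G$ be such
that $g_j\in P_i$ if and only if $i\neq j$. Let $H$ be the closed subgroup generated by
the $g_j$. By Mostow's theorem \cite{Mostow}, we have $H=\Gamma\ltimes R_u(H)$ with
$\Gamma$ reductive (possibly disconnected), and every reductive subgroup of $H$ is
conjugate into $\Gamma$ by an element of $R_u(H)$. Let $\pi:H\to\Gamma$ be the
projection.

The elements $\pi(g_j)$ generate a dense subgroup of $\Gamma$, which is $G$-cr by
Theorem~\ref{TH:cr-facts}(iv). By Corollary~\ref{CR:cr}(i), there is
$I\subseteq\{1,\dots,t\}$ with $|I|\leq3r$ such that the $\pi(g_j)$, $j\in I$, have the
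same fixed complex in $\Delta$ as $\Gamma$. Let $H_1$ be the closed subgroup generated
by the $g_j$ with $j\in I$, and write $H_1=\Gamma_1\ltimes R_u(H_1)$ with $\Gamma_1$
reductive. Since $\Delta^{\pi(H_1)}=\Delta^\Gamma$, parts (i) and (iv) of
Theorem~\ref{TH:cr-facts} show that $\pi(H_1)$ is reductive. Hence
$\pi(H_1)=\pi(\Gamma_1)$.

Choose $v\in R_u(H)$ such that $\Gamma_1\subseteq\Gamma':=v\Gamma v^{-1}$. Then
$\Gamma_1=v\pi(\Gamma_1)v^{-1}$, and so $\Delta^{\Gamma_1}=\Delta^{\Gamma'}$. For
$i\notin I$ we have $P_i\supseteq H_1\supseteq\Gamma_1$, and therefore
$P_i\supseteq\Gamma'$. Write $g_j=\gamma_ju_j$ with $\gamma_j\in\Gamma'$ and
$u_j\in R_u(H)$, and put $x_j=\log u_j$. For $i,j\notin I$, we get
\[
x_j\in\Lie P_i\iff u_j\in P_i\iff i\neq j .
\]
Thus the $x_j$ with $j\notin I$ form an irredundant generating set of a Lie algebra
$\mathfrak n\subseteq\Lie R_u(H)$. As $\mathfrak n$ is nilpotent, this means that
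$t-|I|=\dim\mathfrak n/[\mathfrak n,\mathfrak n]$.

We may assume that $\mathfrak n$ lies in the sum of the positive root spaces. Order the
roots by a linear functional which is injective on the roots and positive on the
positive ones. The \emph{leading root} of a nonzero $x\in\mathfrak n$ is the least root
occurring in $x$. If $x$ and $y$ have leading roots $\alpha$ and $\beta$, and
$\alpha+\beta$ is a root, then $[x,y]$ has leading root $\alpha+\beta$. So the leading
roots of $\mathfrak n$ which are not leading roots of $[\mathfrak n,\mathfrak n]$ form a
sum-free set. This set has $\dim\mathfrak n/[\mathfrak n,\mathfrak n]$ elements, whence
$t-|I|\leq\sigma(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:classical}]
For the upper bound, it is enough to show that $\sigma(G)\leq r^2/2+r$. Let $\Psi$ be a
sum-free set of positive roots. At most $r$ of its members are multiples of some $e_i$.
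Each of the others has the form $a-b$ with $a,b\in\{\pm e_1,\dots,\pm e_r\}$ and
$a\neq\pm b$. Form a graph on the $2r$ vertices $\pm e_i$ by drawing the two edges
$\{a,b\}$ and $\{-a,-b\}$ for each such root. Different roots give different edges.
Suppose the graph had a triangle. We could label its vertices $a,b,c$ so that $a-b$,
$b-c$ and $a-c$ are positive, and these three roots would lie in $\Psi$. This is
impossible. By Mantel's theorem the graph has at most $r^2$ edges, so
$|\Psi|\leq r^2/2+r$.

For the lower bound, put $p=\floor{r/2}$ and
\[
\Theta=\{e_i\pm e_j: i\leq p<j\}.
\]
Then $|\Theta|=2p(r-p)=\floor{r^2/2}$. Given $\alpha=e_i+\delta e_j\in\Theta$ with
$\delta=\pm1$, define a functional by $e_i\mapsto0$, $e_j\mapsto-\delta$, $e_l\mapsto1$
for the other $l\leq p$, and $e_l\mapsto0$ for the other $l>p$. It is negative on
$\alpha$ and nonnegative on $\Theta-\{\alpha\}$, and some positive multiple of it is a
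cocharacter $\mu$. For each $\beta\in\Theta$, choose a nontrivial element $u_\beta$ of
the corresponding root subgroup. Then $P_\mu$ contains $u_\beta$ for every
$\beta\neq\alpha$, but it does not contain $u_\alpha$. Since $P_\mu$ is the intersection
of the maximal parabolic subgroups containing it, one of these, say $Q_\alpha$, has the
same property. The vertices $Q_\alpha$, $\alpha\in\Theta$, form a $G$-independent set.
\end{proof}

\end{document}
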